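\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\def\B{\mathsf{B}}
\def\F{\mathsf{F}}

\title{Pairing threshold and self-bound counterflow superfluid of polarons in Bose-Fermi mixtures in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the counterflow superfluid of polaron pairs in the one-dimensional Bose-Fermi Hubbard model with equal hopping $t$ and unit total filling. Superexchange theory places this phase at $1<U_{bf}/U_{bb}<2$ for every composition. We obtain both boundaries in closed form at the next order in $t/U_{bb}$, together with the pair exponent at equal densities. Pairing sets in already for $U_{bf}<U_{bb}$, so that the supersymmetric mixture is paired. Between the homogeneous phase and complete demixing we find a self-bound liquid of paired polarons. Near this transition we prove, for the full Hubbard model and uniformly in the system size, that the ground state has the predicted composition and is pair coherent up to distances of order $(U_{bb}/t)^{4/3}$.
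\end{abstract}

\maketitle

Atomic mixtures in optical lattices can be insulating in their total density while their components remain mobile. Such a dual Mott insulator has been created in a Bose-Fermi (BF) mixture of $^{174}$Yb and $^{173}$Yb~\cite{sugawa}, and counterflow superfluidity (CFSF) has been observed in a two-component Bose gas~\cite{zheng}. In the BF case the mobile object is a polaron, made of a fermion and a bosonic hole. It obeys Fermi statistics, so that CFSF requires the polarons to pair~\cite{kuklov,lewenstein}.

Danshita and Mathey~\cite{danshita} identified this polaron-paired CFSF (PP-CFSF) in the one-dimensional BF-Hubbard model, using second-order superexchange and simulations of 80 sites. They found it at approximately $1<U_{bf}/U_{bb}<2$, between a spin-density wave (SDW) and phase separation (PS). Other simulations have addressed the Mott and demixing transitions~\cite{pollet,zujev}, the binding of two fermionic impurities~\cite{pasek}, and paired composite fermions in attractive mixtures~\cite{song}. To our knowledge, the analytical theory of the phase has remained at second order. That order is degenerate at both ends of the phase. At $U_{bf}=U_{bb}$ the polarons are free, and at $U_{bf}=2U_{bb}$ the mixing energy vanishes for all compositions. It therefore cannot decide whether the first mixture is paired, or how the second one demixes.

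In this Letter, we answer both questions. We consider an open chain of $L$ sites with the Hamiltonian
\begin{align}
H={}&-t\sum_{a=b,f}\sum_j(c^\dagger_{a,j}c_{a,j+1}+{\rm H.c.})\nonumber\\
&+\sum_j\Big[\tfrac12 n_{b,j}(n_{b,j}-1)+u\,n_{b,j}n_{f,j}\Big].
\label{H}
\end{align}
Energies are in units of $U_{bb}$, $u=U_{bf}/U_{bb}$, and the fillings obey $\nu_b+\nu_f=1$. The pair operator is $O_j=c_{f,j+1}c^\dagger_{b,j+1}c_{f,j}c^\dagger_{b,j}$. In a Tomonaga-Luttinger liquid (TLL) of polarons with parameter $K$, the function $C_{\rm PP}(r)=\langle O^\dagger_{j+r}O_j\rangle$ decays with the exponent $\alpha_{\rm PP}=2/K$, and PP-CFSF means $K>1$~\cite{danshita,giamarchi}. We find that for small $t$ the homogeneous PP-CFSF occupies $u_c<u<u_{\rm PS}$, where
\begin{align}
u_c&=1-\tfrac{32}{3}\,t^2\sin^4(\pi\nu_f/2)+O(t^4),\label{uc}\\
u_{\rm PS}&=2-\tfrac85\,\nu_b\,t^2+o(t^2).\label{ups}
\end{align}
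The phase survives beyond $u_{\rm PS}$. For $u_{\rm PS}<u<2$ the polarons form a self-bound liquid of boson fraction $5(2-u)/(8t^2)$, which coexists with the pure bosonic Mott insulator. For $\nu_b=\nu_f$ we also obtain $K$ across the phase, Eq.~(\ref{K}).

The results on demixing and on pair coherence, Eqs.~(\ref{T1})--(\ref{T3}), are proved rigorously. The values of $K$, and hence Eq.~(\ref{uc}), are derived within TLL theory; we do not prove the asymptotic power law itself.

We first derive the effective Hamiltonian through fourth order. A Jordan-Wigner transformation turns the fermions into hard-core bosons, so that no signs occur in the hopping. We write $H=H_0-tT$, denote by $P$ the projector onto the states with one boson ($\B$) or one fermion ($\F$) on every site, and set $R=(1-P)/H_0$. Odd orders vanish, and degenerate perturbation theory gives~\cite{takahashi,bravyi}
\begin{align}
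H_{\rm eff}={}&-t^2PTRTP-t^4PTRTRTRTP\nonumber\\
&+\tfrac12t^4\{PTRTP,\,PTR^2TP\}.
\label{pt}
\end{align}
Let $\Pi^B_j$ and $\Pi^\pm_j$ project the bond $(j,j+1)$ onto $|\B\B\rangle$ and $(|\B\F\rangle\pm|\F\B\rangle)/\sqrt2$, and let $x=1/u$, $y=1/(1+2u)$. On one bond, $PTRTP$ and $PTR^2TP$ equal
\[
M_j=4\Pi^B_j+4x\Pi^+_j,\qquad \tilde M_j=4\Pi^B_j+4x^2\Pi^+_j .
\]
Every bond must be crossed an even number of times, and the contributions of disjoint bonds cancel. Hence
\begin{equation}
H_{\rm eff}=\sum_j\Big[-t^2M_j+16t^4(\Pi^B_j+x^3\Pi^+_j)+t^4\Gamma_j\Big],
\label{Heff}
\end{equation}
where $\Gamma_j$ acts on three consecutive sites.

\begin{table}[b]
\caption{\label{tab}States $m$ reached after one hop on each of two adjacent bonds. The last four also occur as mirror images. The vectors refer to the initial states $(\F\B\B,\B\F\B,\B\B\F)$, except in the last row, where they are $(\B\F\F,\F\B\F,\F\F\B)$. The scalars refer to $\B\B\B$.}
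\begin{ruledtabular}
\begin{tabular}{ccc}
$m$ & $E_m$ & $\langle m|TRTP$\\ \hline
$(0,\B\B\B,0)$ & $3$ & $2\sqrt6$\\
$(0,\B\B\F,0)$ & $1+2u$ & $\sqrt2\,(1+x,\,2x,\,1+x)$\\
$(0,\B,\B\B)$ & $1$ & $3\sqrt2$\\
$(0,\F,\B\B)$ & $1$ & $\sqrt2\,(1+x,\,x,\,0)$\\
$(0,\B,\B\F)$ & $u$ & $(x,\,2x,\,2+x)$\\
$(0,\F,\B\F)$ & $u$ & $(x,\,2x,\,x)$
\end{tabular}
\end{ruledtabular}
\end{table}

In the sectors with one or two fermions, and in the bases of Table~\ref{tab}, $\Gamma$ has the form
\[
\begin{pmatrix}a_1&a_3&a_4\\ a_3&a_2&a_3\\ a_4&a_3&a_1\end{pmatrix}.
\]
The anticommutator in Eq.~(\ref{pt}) contributes $\frac12\{M_1,\tilde M_2\}+\frac12\{M_2,\tilde M_1\}$. This equals $32$ on $\B\B\B$. Its entries $(a_1,\dots,a_4)$ are $(8x+8x^2,\,8x^3,\,4x+4x^2+4x^3,\,4x^3)$ for one fermion and $(0,8x^3,4x^3,4x^3)$ for two. From this we subtract $\sum_m PTRT|m\rangle\langle m|TRTP/E_m$, using Table~\ref{tab}. We obtain $\Gamma=-12$ on $\B\B\B$, $\Gamma=0$ on $\F\F\F$, and the entries $(-2x^3,0,0,2x^3)$ for two fermions. From now on $a_i$ denotes the entries for one fermion, which are
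\begin{align}
a_1&=-2+2x^2-2x^3-2y(1+x)^2,\nonumber\\
a_2&=-4x^2(1+2y),\nonumber\\
a_3&=2x(1-x)-4yx(1+x),\nonumber\\
a_4&=2x^3-4x^2-2y(1+x)^2 .
\label{a}
\end{align}
Equation~(\ref{Heff}) reproduces the energy per site $-4t^2+4t^4$ of the bosonic Mott insulator~\cite{damski}. It also reproduces, through $t^4$, the exact energy $u-[u^2+16t^2\cos^2(k/2)]^{1/2}$ of a single boson among fermions at unit total filling.

We now locate the onset of pairing. Let $f_j$ be the fermionic polaron operator. The first term of Eq.~(\ref{Heff}) is the model of Refs.~\cite{kuklov,lewenstein,danshita}, with hopping $J=2t^2/u$ and neighbor interaction $V=4t^2(1/u-1)$. For $u-1=O(t^2)$ we may put $u=1$ in the $t^4$ terms. The bond term $\Pi^B+\Pi^+$ is then quadratic in the $f_j$, and
\begin{equation}
\Gamma=-12+12m_\alpha+8m_\beta-8m_\alpha m_\beta .
\end{equation}
Here $m_\alpha$ and $m_\beta$ are the occupations of $f_\alpha=(f_1-f_3)/\sqrt2$ and $f_\beta=(f_1-2f_2+f_3)/\sqrt6$. The last term is an attraction, and it comes entirely from virtual triple occupancy.

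We insert $f_j=e^{ik_fj}\psi_R+e^{-ik_fj}\psi_L$ with $k_f=\pi\nu_f$. Then $f_if_j\to-2i\sin[k_f(j-i)]\psi_R\psi_L$, and $f_\alpha f_\beta=-(f_1f_2+f_2f_3+f_3f_1)/\sqrt3$. The coupling between the densities of right and left movers is therefore
\[
g_2=4V\sin^2k_f-\tfrac{32}{3}t^4(2\sin k_f-\sin2k_f)^2 .
\]
Umklapp scattering is irrelevant near $K=1$. With $K=1-g_2/(2\pi v_f)$~\cite{giamarchi} and $v_f=4t^2\sin k_f$, we find
\begin{equation}
K=1+\frac{2\sin k_f}{\pi}\Big[u-1+\tfrac83t^2(1-\cos k_f)^2\Big]+O(t^4),
\label{Kone}
\end{equation}
which gives Eq.~(\ref{uc}). At $u=1$ the model is supersymmetric~\cite{yu} and is known to be stable against demixing~\cite{sengupta}. Equation~(\ref{Kone}) shows that its Mott insulator is a PP-CFSF at every composition.

Next we determine $K$ for $0<u<2$ at $\nu_b=\nu_f$. We regard $\B$ and $\F$ as the states $z=\pm1$ of a spin, and define $A_{ij}=\sigma^+_i\sigma^-_j+{\rm H.c.}$ and $C_{ij}=i\sigma^+_i\sigma^-_j+{\rm H.c.}$ In units of $J$, the leading order is the XXZ chain
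\[
\mathcal H=\sum_jh_j,\qquad h_j=-A_{j,j+1}+\tfrac12\Delta\,z_jz_{j+1},
\]
with $\Delta=1-u\equiv\cos\gamma$. It has $K=\pi/[2\arccos(-\Delta)]$ and the velocity $v=\pi\sin\gamma/\gamma$~\cite{giamarchi}. Terms that are odd under $\B\leftrightarrow\F$ cannot change $K$ at first order. The even part of the $t^4$ terms in Eq.~(\ref{Heff}) is, per site,
\begin{align}
&(8x^3+a_3)A_{12}+(1-4x^3-\tfrac14a_2)z_1z_2\nonumber\\
&+(x^3+\tfrac12a_4)A_{13}+(\tfrac12x^3-\tfrac32-\tfrac14a_1+\tfrac18a_2)z_1z_3 .
\label{even}
\end{align}

We thus need the effect of next-neighbor couplings on an interacting chain. It follows from the conservation of the energy current~\cite{zotos}, which was used in Ref.~\cite{pereira} to constrain irrelevant operators of the TLL. The form of the result was suggested by the factorized correlators of Ref.~\cite{boos}.

The smooth part of an even, number-conserving density $Y_j$ begins with terms quadratic in the chiral phonon densities $\rho_{R,L}$. Only the term $\rho_R\rho_L$ changes $K$ at first order. We call its coefficient $\kappa[Y]$, normalized by $\kappa[z_1z_2]=1$. Since $\kappa[h]=0$, we have $\kappa[A_{12}]=\Delta/2$. The conserved energy current is $Q=\sum_jI_j$, with
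\begin{align*}
I_j&=i[h_{j-1},h_j]\\
&=-z_jC_{j-1,j+1}-\Delta(C_{j-1,j}z_{j+1}+z_{j-1}C_{j,j+1}).
\end{align*}
Suppose that even densities $o$, $e$, and $Y$ obey
\begin{equation}
i[\mathcal H,o_j]+i[Q,e_j]=Y_j-Y_{j+1}.
\label{cont}
\end{equation}
We take the matrix element between the ground state and a state with two phonons of small momenta $k>0$ and $-k'<0$. This selects the term $\rho_R\rho_L$. The state has the energy $v(k+k')$ and the energy current $v^2(k-k')$, so that
\[
v(k+k')\kappa[o]+v^2(k-k')\kappa[e]=(k-k')\kappa[Y].
\]
As $k$ and $k'$ are independent, $\kappa[Y]=v^2\kappa[e]$.

There are two useful identities of the form (\ref{cont}). For the first, direct commutation gives
\begin{align*}
i[\mathcal H,C_{01}z_2]={}&-z_0z_2A_{-1,1}-z_0z_2+z_1z_2+A_{02}\\
&+2C_{01}C_{23}+\Delta A_{01}(1-z_{-1}z_2),\\
\tfrac i2[Q,z_1z_2]={}&z_0z_2A_{-1,1}+A_{02}+\Delta A_{01}(1+z_{-1}z_2)\\
&-\text{mirror},
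\end{align*}
where the mirror is $j\to3-j$. It maps $C_{01}z_2$ to $-z_1C_{23}$. All four-site terms cancel for $o_1=C_{01}z_2+z_1C_{23}$ and $e_1=z_1z_2/2$, leaving
\begin{equation}
Y_1=2A_{02}-z_0z_2+2\Delta(A_{01}+A_{12}).
\label{Y1}
\end{equation}

For the second, let $G_j=z_{j-1}z_{j+1}+2A_{j-1,j+1}$ and $\xi_j=\Delta z_jz_{j+1}-(1+\Delta^2)A_{j,j+1}$. One finds $i[h_{j-1},I_j]=\Delta G_j-\xi_j$ and $i[h_j,I_j]=\xi_{j-1}-\Delta G_j$. The Jacobi identity gives $i[h_{j-2},I_j]=i[I_{j-1},h_j]\equiv\omega_j$. Therefore
\begin{align*}
i[\mathcal H,I_j]&=\omega_j-\omega_{j+1}+\xi_{j-1}-\xi_j,\\
i[Q,h_j]&=\omega_j-\omega_{j+2}+\Delta(G_j-G_{j+1})-\xi_{j-1}+\xi_{j+1}.
\end{align*}
The choice $o_j=-I_j-I_{j+1}$, $e_j=h_j$ then yields
\begin{equation}
Y_j=\Delta G_j-2(\xi_{j-1}+\xi_j).
\label{Y2}
\end{equation}

Equations~(\ref{Y1}) and (\ref{Y2}) imply $2\kappa[A_{13}]-\kappa[z_1z_3]=v^2/2-2\Delta^2$ and $2\kappa[A_{13}]+\kappa[z_1z_3]=2-2\Delta^2$, the latter extending to $\Delta=0$ by continuity. Hence
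\begin{equation}
\kappa[z_1z_3]=1-\frac{v^2}{4},\qquad \kappa[A_{13}]=\frac{v^2}{8}+\frac12-\Delta^2 .
\end{equation}
The perturbation (\ref{even}) acts on $K$ as a shift of $\Delta$ by $2t^4\kappa/J=ut^2\kappa$. Inserting Eq.~(\ref{a}), we arrive at
\begin{align}
K&=\frac{\pi}{2\arccos[u-1+t^2\phi(u)]}+O(t^4),\nonumber\\
\phi(u)&=\frac{4+7u-2u^2-u^3-\frac12(u^2-1)v^2}{1+2u},
\label{K}
\end{align}
where $v^2=\pi^2u(2-u)/\arccos^2(1-u)$. For $t\to0$ this is the formula used in Ref.~\cite{danshita}. The value $\phi(1)=8/3$ agrees with the independent result (\ref{Kone}).

We now turn to demixing, and set
\begin{equation}
u=2-\tfrac45\,s\,t^2,\qquad |s|\le s_0,
\end{equation}
with $s_0$ arbitrary but fixed. At $u=2$ we have $M_j=2(\hat n_j+\hat n_{j+1})-2\Pi^-_j$, where $\hat n_j$ counts $\B$. Equation~(\ref{Heff}) becomes
\begin{equation}
H_{\rm eff}=\sum_j\big[-4t^2\hat n_j+2t^2\Pi^-_j+t^4W_j\big]+O(t^2+t^6L),
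\label{ferro}
\end{equation}
with $W_j=16\Pi^B_j+(2-\frac45s)\Pi^+_j+\Gamma_j|_{u=2}$. The second term is an isotropic ferromagnet. It vanishes on all uniform products of $\sqrt p\,|\B\rangle+\sqrt q\,|\F\rangle$, where $q=1-p$. At $u=2$ the nine entries of $\Gamma$ add up to $-52/5$ for one fermion and to zero for two. The expectation value of $W$ in the product state is thus
\begin{align}
w(p)&=16p^2+(4-\tfrac85s)pq-12p^3-\tfrac{52}{5}p^2q\nonumber\\
&=4p+\tfrac85\,pq\,(p-s).
\label{w}
\end{align}

The cubic term is a repulsion among three polarons, which can balance their two-body attraction. This mechanism of self-binding is known for dilute gases~\cite{bulgac}, and other lattice liquids have been found for bosons~\cite{machida,morera}. Here it arises inside the Mott insulator from on-site interactions alone. The convex envelope of $w$ selects the composition
\begin{equation}
p_*=\max\{0,\min(\nu_b,s/2)\}.
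\end{equation}

We prove that this picture holds for the Hamiltonian (\ref{H}). Let $\ell=\lceil t^{-2/3}\rceil$, let $\hat q$ be the number of fermions on $\ell$ consecutive sites divided by $\ell$, and let $\hat p=1-\hat q$. An overbar denotes the average over positions. For sufficiently small $t$, all $L\ge t^{-4}$, all $\nu_b$, and $2\le r\le t^{-4/3}$, the ground state and its energy $E$ satisfy
\begin{align}
&E/L=-4(t^2-t^4)\nu_b+\tfrac85t^4\nu_fp_*(p_*-s)+O(t^{14/3}),\label{T1}\\
&\overline{\langle\hat q\,(\hat p-p_*)^2\rangle}=O(t^{2/3}),\label{T2}\\
&\overline{C_{\rm PP}(r)}=\nu_f\,p_*^2(1-p_*)+O(t^{1/3}+r\,t^{4/3}).\label{T3}
\end{align}
All constants, denoted by $c$ or implied by $O$, depend only on $s_0$.

The first step removes the unbounded boson occupations. With $n_j=n_{b,j}+n_{f,j}$ and $\sum_jn_j=L$, we may write
\[
H_0=\sum_j\big[\tfrac12(n_j-1)^2+(u-1)n_{b,j}n_{f,j}\big].
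\]
Let $T'$ be $T$ without the matrix elements in which a site of the bond has $n\ge5$ before or after the hop. That site has $n\ge4$ in both states, so a row-sum estimate gives $T-T'\le c\sum_jn_j\theta(n_j\ge4)$. Define $H^\pm=H_0^\pm-tT'$, where the on-site energy is replaced by $1$ for $n\ge4$ in $H_0^-$ and for $n\ge5$ in $H_0^+$. Then $H\ge H^-$ for small $t$, while $H$ and $H^+$ have equal expectation values in states with all $n_j\le4$. Both $H^\pm$ are sums of bounded local terms. Both lead to Eq.~(\ref{Heff}), which involves at most three atoms per site.

The second step is the local Schrieffer-Wolff transformation~\cite{datta,bravyi}, with the generator $S=\sum_{k=1}^4t^kS_k$. Given $S_1,\dots,S_{k-1}$, write the $t^k$ term of the transformed Hamiltonian as a sum of operators $V_X$ on finite intervals $X$. Then set $S_k=\sum_X(R_XV_XP_X-{\rm H.c.})$, where $P_X$ and $R_X$ are $P$ and $R$ for the interval $X$. This cancels the parts of $V_X$ that do not commute with $P_X$. Taylor's formula gives, in operator norm,
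\[
e^SH^\pm e^{-S}=H_0^\pm+\sum_XD_X+O(t^5L),
\]
where the $D_X$ have bounded range, $[D_X,P_X]=0$, and $\|D_X\|\le ct$. Since $PSP=0$, the operator $Pe^{-S}P$ is Hermitian through order $t^2$. The transformation therefore differs from the canonical one by a rotation of order $t^3$ within $P$, and $P\sum_XD_XP$ equals $H_{\rm eff}$ through order $t^4$.

Let $\psi$ be the ground state, and let $\delta$ be the density of sites with $n_j\ne1$ in $e^S\psi$, with $S$ constructed for $H^-$. Resetting these sites to $\B$ produces a mixed state $\rho$ of the spin chain. Each such site costs at least $1/2$ in $H_0^-$, while resetting it changes the $D_X$ terms by at most $ct$. Thus
\begin{equation}
E/L\ge{\rm tr}(\rho H_{\rm eff})/L+(\tfrac12-ct)\delta-ct^5 .
\label{low}
\end{equation}
The boson fraction of $\rho$ is $\nu_b+O(\delta)$. A bounded operator on a fixed number of sites has the same position average in $\rho$ and $\psi$, up to $O(t+\delta)$.

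The third step controls the fluctuations, by a permutation estimate of the kind used for the Heisenberg ferromagnet~\cite{correggi}. Let $\eta=\overline{\langle\Pi^-_j\rangle_\rho}$. Let $Z$ be a bounded, number-conserving operator on a fixed number of sites that span a distance $r$, and let $\zeta(p)$ be its expectation value in the product state. We claim that
\begin{equation}
\overline{\langle Z\rangle_\rho}=\overline{\langle\zeta(\hat p)\rangle_\rho}+O\big[(r+\ell)\sqrt\eta+1/\ell\big].
\label{lemma}
\end{equation}
The exchange of two neighbors is $\tau_j=1-2\Pi^-_j$. For a purification $\Psi$ of $\rho$, unitarity gives
\[
\|(1-\tau_j\tau_k\cdots)\Psi\|\le\|(1-\tau_j)\Psi\|+\|(1-\tau_k)\Psi\|+\cdots,
\]
and each term has the position average $O(\sqrt\eta)$. Within the error of Eq.~(\ref{lemma}), we may therefore permute the sites of $Z$, and move them to any distinct sites of an adjacent block of length $\ell$. In particular, only the restriction of $Z$ to the symmetric states of its sites matters. There is one such state for each number of bosons, so $Z$ can be replaced by a function of this number, which has the same $\zeta(p)$. Averaging this function over the sites of the block amounts to sampling without replacement, and gives $\zeta(\hat p)+O(1/\ell)$. The ends of the chain contribute only $O[(r+\ell)/L]$. This proves Eq.~(\ref{lemma}).

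The last step compares upper and lower bounds on $E$. For $s>0$ let $\lambda(p)$ be the tangent to $w$ at $p_*$. Then
\[
w(p)-\lambda(p)=\tfrac85(p-p_*)^2(1+s-2p_*-p).
\]
For $s\le0$ let $\lambda(p)=4p$. In both cases
\begin{align*}
w(p)&\ge\lambda(p)+\tfrac85\,q\,(p-p_*)^2\qquad(0\le p\le1),\\
\lambda(\nu_b)&=4\nu_b+\tfrac85\nu_fp_*(p_*-s).
\end{align*}
We combine Eqs.~(\ref{ferro}) and (\ref{low}), apply Eq.~(\ref{lemma}) to $W$, and use $ct^4\ell\sqrt\eta\le t^2\eta+c^2t^6\ell^2/4$. Both $t^6\ell^2$ and $t^4/\ell$ are of order $t^{14/3}$, so that
\begin{align}
E/L\ge{}&-4t^2\nu_b+t^4\lambda(\nu_b)-ct^{14/3}\nonumber\\
&+\tfrac85t^4\,\overline{\langle\hat q(\hat p-p_*)^2\rangle_\rho}+t^2\eta+\delta/4 .
\label{final}
\end{align}

For the upper bound, place all $N_f$ fermions in the permutation-symmetric state of the first $\lfloor N_f/(1-p_*)\rfloor$ sites, and fill the remaining sites with bosons. (For $N_f=0$ use bosons throughout.) At most one bond has $\Pi^-_j\ne0$, and $\sum_j\langle W_j\rangle=L\lambda(\nu_b)+O(1)$. We act on this state with $e^{-S}$, constructed for $H^+$, which preserves the particle numbers and the condition $n_j\le4$. This gives $E/L\le-4t^2\nu_b+t^4\lambda(\nu_b)+ct^5$. Comparison with Eq.~(\ref{final}) proves Eqs.~(\ref{T1}) and (\ref{T2}), and shows that $\eta=O(t^{8/3})$ and $\delta=O(t^{14/3})$.

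It remains to evaluate $C_{\rm PP}$. The operator $O^\dagger_{j+r}O_j$ has no Jordan-Wigner string and conserves every $n_i$. Unless its four sites are singly occupied, it is bounded by $\prod_i\sqrt{n_i}\le4\sum_i(n_i-1)^2$. This part contributes $O(t)$, because $E\le0$ and $\|T\|\le2L$ imply $\langle H_0\rangle\le2tL$. The remaining part has $\zeta(p)=p^2q^2$. Now
\[
|p^2q^2-q\,p_*^2(1-p_*)|\le q\,|p-p_*|,
\]
and the average of the right-hand side is $O(t^{1/3})$ by Eq.~(\ref{T2}) and the Cauchy-Schwarz inequality. Equation~(\ref{lemma}) then gives Eq.~(\ref{T3}), which completes the proof.

Equation~(\ref{T2}) states that, as $t\to0$, almost every block has either the composition $p_*$ or a vanishing fermion fraction. For $s\ge2\nu_b$ the mixture is homogeneous, and for $s\le0$ it is completely demixed. For $0<s<2\nu_b$ a fraction $\nu_f/(1-s/2)$ of the chain holds a liquid whose composition $s/2$ does not depend on the number of fermions. This is the self-bound phase, and its onset at $s=2\nu_b$ is Eq.~(\ref{ups}).

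By Eq.~(\ref{T3}), the pair correlations in both the homogeneous and the self-bound liquid stay at a nonzero constant for $r\ll t^{-4/3}$. Single polarons do carry a string. For them the same argument gives, at fixed $r$ and $t\to0$, a correlation of magnitude $\nu_fp_*|1-2p_*|^{r-1}$. The coherence thus belongs to the pairs.

At still larger distances we use TLL theory. A slow twist of the relative phase $\varphi$ of $\B$ and $\F$ costs $t^2pq(\partial\varphi)^2$ per site in Eq.~(\ref{ferro}), and the inverse compressibility is $t^4w''(p)$. To leading order in $1/K$,
\begin{equation}
K=\frac{\pi}{t}\left[\frac{5\,p_*(1-p_*)}{8(1+s-3p_*)}\right]^{1/2}.
\label{Ktwo}
\end{equation}
For $p_*=1/2$ this agrees with Eq.~(\ref{K}), where $\phi(2)=2/5$, which is a second independent check. In the self-bound liquid $K=(\pi/t)\sqrt{5p_*/8}$. The divergence of $K$ predicted at second order is therefore preempted by a first-order transition. At equal densities the pair exponent at this transition is $\alpha_{\rm PP}=8t/(\pi\sqrt5)$.

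Finally, we comment on experiments. The $^{174}$Yb-$^{173}$Yb mixture has $u\simeq1.32$~\cite{danshita}, for which $\phi\simeq1.80$. At equal densities Eq.~(\ref{K}) gives $\alpha_{\rm PP}\simeq1.585-2.42\,t^2$, so that a shallower lattice strengthens the pairing in addition to raising $J$. For the value $t=0.18$ considered in Ref.~\cite{danshita}, the truncated series gives $\alpha_{\rm PP}\simeq1.51$ and $u_c\simeq0.91$. These numbers omit the next order, and the expansion does not extend to the Mott transition. The self-bound liquid is more demanding. By Eq.~(\ref{w}) its binding energy per polaron is $\frac85(1-p_*)^2t^2J$, so that it requires a flat potential and temperatures far below $J$.

In summary, we have determined the boundaries of the PP-CFSF phase beyond superexchange for all compositions, and its pair exponent at equal densities. Virtual triple occupancy extends pairing to the supersymmetric mixture and to $U_{bf}<U_{bb}$. On the other side of the phase, a three-polaron repulsion produces a self-bound paired liquid ahead of complete demixing. In that regime we have established the composition and the pair coherence of the ground state rigorously for the BF-Hubbard model.

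\end{document}
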